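\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sA}{\mathscr{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\title{A short proof of explosion and non-explosion\\
for the continuous-time frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the continuous-time frog model on $\Z$, the sites initially hold independent
numbers of particles with a common law $\mu$. The particles at the origin are
\emph{active}. The others \emph{sleep} until an active particle visits their
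site. Active particles move as independent simple random walks. Bezborodov,
Di~Persio and Kuchling found a condition on $\mu$ under which a.s.\ infinitely
many sites are visited in a finite time, and another one under which such an
explosion a.s.\ does not occur. We prove both statements from first principles,
each in less than a page. The proof also allows the exponent $\rho>1$ in the
explosion condition to equal $1$. Non-explosion is obtained by fixing the time
and finding an interval that none of its particles can leave. Explosion is
obtained by an induction on the activation times.
\end{abstract}

\section{Introduction}

Write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Place $\eta(x)$ particles at
each $x\in\Z$, where the $\eta(x)$ are independent and have law $\mu$ on $\Z_+$.
An empty origin receives one extra particle. The particles at the origin are
activated at time $0$, and those at any other site when an active particle first
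comes there. Once activated, a particle jumps at rate $1$ to a uniformly chosen
neighbouring site, independently of everything else. Let $\A_t$ consist of the
sites that active particles have visited during $[0,t]$.

\begin{defi}
An \emph{explosion} is the event that $|\A_t|=\infty$ for some $t<\infty$.
\end{defi}

For the model with one particle per site, shape theorems go back to \cite{AMP02a}
in discrete time and to \cite{RS04} in continuous time. In continuous time a
heavy tail of $\mu$ can destroy linear growth. Exploding examples were
constructed in \cite{BDK21}, and conditions for linear and for superlinear spread
are given in \cite{BK24}. The subject of this note is the theorem of Bezborodov,
Di~Persio and Kuchling \cite[Theorem~2.1]{BDK22}, which gives one sufficient
condition for explosion and one for non-explosion. Their proof, the only one we
know of, goes through an inhomogeneous version of Lamperti's percolation model
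\cite{Lam70} and takes fourteen lemmas and two propositions.

A related question is whether a frog model with mortal particles dies out.
Alves, Machado and Popov \cite[Theorem~1.1]{AMP02b} showed that on $\Z$, with
geometric lifetimes, it does so whenever $\mu$ has a finite logarithmic moment.
Carvalho and Machado \cite{CM25} treat other lifetimes by a comparison with a
two-sided form of the firework process of \cite{JMZ11}.

Here we give a short proof of the full theorem of \cite{BDK22}. We treat
non-explosion as an extinction problem of the kind just mentioned, and we derive
explosion directly from an inequality between activation times. Apart from
elementary inequalities, the tools are Kolmogorov's zero--one law, the first
Borel--Cantelli lemma, and the recurrence of the simple random walk.

Section~\ref{sec results} states the theorem. Section~\ref{sec notation} fixes
the notation, compares the argument with the original one, and says which ideas
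are borrowed. The two parts of the theorem are proved in
Sections~\ref{sec nonexpl} and~\ref{sec expl}.

\section{Main result and discussion}\label{sec results}

Given a non-decreasing function $A\colon\N\to(0,\infty)$, put $\sA(0)=0$ and
\[
\sA(i)=\sum_{z=1}^{i}\frac1{A(z)},\qquad a_i=\frac{i!}{\sA(i)^i},\qquad i\in\N.
\]

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{cond nonexpl}
\sum_{z=1}^\infty\frac1{A(z)}=\infty
\qquad\text{and}\qquad
\sum_{i=1}^\infty\mu\big([a_i,\infty)\big)<\infty,
\end{equation}
then the probability of explosion is $0$.
\item[(ii)] If, for some $\rho\ge1$,
\begin{equation}\label{cond expl}
\sum_{z=1}^\infty\frac1{A(z)}<\infty
\qquad\text{and}\qquad
\sum_{m=1}^\infty\prod_{i=1}^m\mu\big([0,A(m)^{\rho i}]\big)<\infty,
\end{equation}
then the probability of explosion is $1$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Theorem~2.1]{BDK22}, except that $\rho>1$ is required there. Since
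$A(m)\ge1$ for large $m$, condition \eqref{cond expl} is weakest for $\rho=1$.
The second series in \eqref{cond nonexpl} is written in \cite{BDK22} with an
additional term $i=0$, which equals $1$ and does not affect convergence.
\end{rmk}

\begin{Example}
The following cases are worked out in \cite[Section~2]{BDK22}. Part~(i) applies
when $\mu$ is the law of $e^{Y\ln Y}$ for an integrable $Y\ge0$. Part~(ii)
applies when $\mu((b,\infty))\ge(\ln b)^{-a}$ for some $a\in(0,1)$ and all
large~$b$.
\end{Example}

\section{Notation and further discussion}\label{sec notation}

We call the particles that start at $x$ the \emph{particles of $x$}; at the
origin they include the extra particle, if there is one. The $j$-th particle of
$x$ is given in advance a rate-one simple random walk $(S^{(x,j)}_s)_{s\ge0}$
started from $0$. These walks are independent of one another and of $\eta$.
Thus the particle numbers and walks belonging to different sites are
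independent.

Let $\sigma_x$ be the activation time of $x$. At time $\sigma_x+s$ the $j$-th
particle of $x$ is at $x+S_s^{(x,j)}$. Jumps have size one, so
$0=\sigma_0\le\sigma_1\le\cdots$. Every $\sigma_x$ is a.s.\ finite, because the
walk of the first particle of the origin is recurrent. It does not matter how the
process is continued after an explosion. In Section~\ref{sec nonexpl} we follow
it only until it leaves a bounded interval. Section~\ref{sec expl} may be read on
the event of no explosion, and it then shows that this event is null.

The rest of this section is not needed for the proofs. In \cite{BDK22} both parts
are based on the intervals $[x,x+\ell_x]$, where $\ell_x$ is the greatest distance
to the right that a particle of $x$ travels at least as fast as the varying speed
$A$ prescribes. The law of $\ell_x$ depends on $x$.

For part~(i), the proof in \cite{BDK22} reduces the problem to one direction,
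shows that the particles on the negative half-line can be discarded, bounds from
below the probability that a site is not covered by the intervals, and converts
uncovered sites into delays. We do not use $A$ as a speed at all. We fix a time
$t$ and let every walk run for time $t$. The resulting ranges are i.i.d.\ away
from the origin, and a single interval that contains the ranges of all its sites
confines the process on both sides. The scheme of summable tails, a positive
infinite product, and hence a.s.\ a barrier is that of
\cite[proof of Theorem~1.1]{AMP02b}, where the last step uses the ergodic
theorem. The pairing of $x$ with $-x$, which squares the product, appears in
\cite[Section~2.1]{CM25}. The link between this scheme and condition
\eqref{cond nonexpl} is the one-line bound \eqref{tail} below.

For part~(ii), we keep from \cite{BK24} and \cite[Lemma~6.2]{BDK22} the
application of the Borel--Cantelli lemma to a product over the sites to the left
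of $m$. Forcing every step of a walk to be quick and to the right is as in
\cite{BDK21}. Two changes shorten the argument. First, we ask for a particle that
is on time at $m$ itself, rather than somewhere at or beyond $m$. An induction
then replaces the extraction of a sparse chain of intervals. Second, we allow the
particle time $8/A(m)$ per step. The factor $8$ is harmless for explosion, and it
gives an error term $e^{-2^i}$ in \eqref{one site} that does not depend on $m$.
This removes the comparisons of series in \cite[Section~6]{BDK22}, and also the
need for $\rho>1$.

\section{Proof of non-explosion}\label{sec nonexpl}

\begin{proof}[Proof of Theorem~\ref{main}, (i)]
Since $\A_t$ increases with $t$, it is enough to fix $t\in\N$ and prove that
$\A_t$ is a.s.\ finite. Let $R_x$ be the largest number of jumps made during
$[0,t]$ by a walk $S^{(x,j)}$ of a particle of $x$, with $R_x=0$ if $x$ has no
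particles. The $R_x$ are finite and independent, and those with $x\ne0$ have the
same law. For $i\in\N$ put $p_i=\Prob\{R_1\ge i\}$.

The number $N$ of jumps of one walk is Poisson with mean $t$, so
$\Prob\{N\ge i\}\le\E\binom Ni=t^i/i!$. A union bound on the event
$\{\eta(1)<a_i\}$ gives
\begin{equation}\label{tail}
p_i\le\mu\big([a_i,\infty)\big)+a_i\frac{t^i}{i!}
=\mu\big([a_i,\infty)\big)+\Big(\frac t{\sA(i)}\Big)^i.
\end{equation}
By \eqref{cond nonexpl} the first term is summable, and the second is at most
$2^{-i}$ for large $i$. Hence $\sum_i p_i<\infty$. Also
$1-p_i\ge\Prob\{R_1=0\}=\E e^{-t\eta(1)}>0$, and therefore
$c:=\prod_{i=1}^\infty(1-p_i)^2>0$.

Consider the events
\[
B_n=\big\{R_x\le n-|x|\ \text{ for all $x$ with }|x|\le n\big\},\qquad n\in\N.
\]
By independence,
\[
\Prob(B_n)=\Prob\{R_0\le n\}\prod_{i=1}^n(1-p_i)^2\longrightarrow c,
\qquad n\to\infty,
\]
so the event $B=\{B_n\text{ occurs for infinitely many }n\}$ has probability at
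least $c$. For each fixed $x$ the requirement $R_x\le n-|x|$ is met for all large
$n$. Thus $B$ does not change if any fixed finite set of sites is left out of the
definition of all the $B_n$. So $B$ is a tail event of the independent family
$(R_x)$, and $\Prob(B)=1$ by Kolmogorov's zero--one law.

It remains to see that $\A_t\subset[-n,n]$ on $B_n$. The particles outside
$[-n,n]$ sleep until one of the finitely many particles that start in $[-n,n]$
leaves this interval. To do so, a particle of $x$ needs more than
$n-|x|\ge R_x$ jumps, and these take it longer than $t$.
\end{proof}

\section{Proof of explosion}\label{sec expl}

\begin{proof}[Proof of Theorem~\ref{main}, (ii)]
For $1\le i\le m$, let $F_{m,i}$ be the event that the walk $S^{(m-i,j)}$ of some
particle of $m-i$ hits $i$ by time $8i/A(m)$. Since $A$ is non-decreasing,
\begin{equation}\label{step}
\sigma_m\le\sigma_{m-i}+\frac{8i}{A(m)}
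\le\sigma_{m-i}+8\big(\sA(m)-\sA(m-i)\big)\qquad\text{on }F_{m,i}.
\end{equation}

By \eqref{cond expl} we have $A(m)\to\infty$. Let $m$ be so large that
$\delta:=8/A(m)\le1$ and $\mu([0,A(m)])\ge\frac12$. A step of a walk goes to the
right after a waiting time of at most $\delta$ with probability
$\frac12(1-e^{-\delta})\ge\delta/4=2/A(m)$. So one walk hits $i$ by time $i\delta$
with probability at least $(2/A(m))^i$. If there are
$k>A(m)^{\rho i}\ge A(m)^i$ independent walks, the probability that they all fail
to do so is at most $\exp\{-k(2/A(m))^i\}\le e^{-2^i}$. Consequently
\begin{equation}\label{one site}
\Prob(F_{m,i}^c)\le\mu\big([0,A(m)^{\rho i}]\big)+e^{-2^i}
\le\big(1+2e^{-2^i}\big)\,\mu\big([0,A(m)^{\rho i}]\big).
\end{equation}
This includes $i=m$, since an extra particle at the origin only helps. The events
$F_{m,1},\dots,F_{m,m}$ concern different sites and are therefore independent.
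With $C=\prod_{i=1}^\infty(1+2e^{-2^i})<\infty$ we get
\[
\Prob\Big(\bigcap_{i=1}^m F_{m,i}^c\Big)
\le C\prod_{i=1}^m\mu\big([0,A(m)^{\rho i}]\big).
\]
The right-hand side is summable in $m$ by \eqref{cond expl}. By the
Borel--Cantelli lemma, a.s.\ there is an $M\in\N$ such that for every $m>M$ at
least one of $F_{m,1},\dots,F_{m,m}$ occurs. Then
\[
\sigma_m\le\sigma_M+8\sA(m)\qquad\text{for all }m\in\Z_+.
\]
Indeed, for $m\le M$ this holds because $\sigma_m\le\sigma_M$, and for $m>M$ it
follows from \eqref{step} by strong induction on $m$. Thus all of $\Z_+$ is
visited by the a.s.\ finite time $\sigma_M+8\sum_{z=1}^\infty1/A(z)$.
\end{proof}

\end{document}
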